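\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Prob}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\bP}{\mathbf P}
\newcommand{\bE}{\mathbf E}
\newcommand{\F}{\mathcal F}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cS}{\mathcal S}
\newcommand{\cU}{\mathcal U}
\newcommand{\imag}{\mathrm i}
\newcommand{\Real}{\operatorname{Re}}
\newcommand{\br}[1]{\langle #1\rangle}

\title{Uniform convergence of complex martingales in the\\ branching random walk: an exact test at the boundary}
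\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Biggins showed that the additive martingales of a branching random walk in $\R^d$ converge locally uniformly on an open set $\Lambda\subseteq\C^d$. Kolesko and Meiners showed that they still converge at each fixed point of a part of $\partial\Lambda$. Under a second moment assumption, we give a necessary and sufficient condition for uniform convergence on a compact set reaching this part of the boundary. The condition is a series test of Wiener type. When it fails, the martingales are almost surely unbounded on survival. We also characterize the compact sets on which convergence holds at all points simultaneously. It follows that Biggins' theorem extends to the boundary only for $d=1$. For $d\ge2$, the martingales diverge on a random set of boundary parameters of Hausdorff dimension $2d-2$. The same test governs the derivative martingale.
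\end{abstract}

\section{Introduction}

Biggins \cite{Big} showed that the additive martingales $Z_n(\lambda)$ of a supercritical branching random walk in $\R^d$ converge almost surely, uniformly on the compact subsets of an open set $\Lambda\subseteq\C^d$. The uniformity is essential for the applications. It makes the limit an analytic function, and it allows Fourier inversion, which leads to local large deviation results. Kolesko and Meiners \cite{KM} treated the boundary of $\Lambda$ one parameter at a time. They found a part $\partial\Lambda^{(1,2)}$, the interface with the glassy phase, at each point of which there is still almost sure convergence to a non-degenerate limit. The exceptional null set in their theorem depends on the parameter.

In this paper we determine how much uniformity survives at the boundary. To a compact parameter set $K$ we attach a deterministic series built from covering numbers. If the series converges, then $Z_n$ converges uniformly on $K$. If it diverges, then $Z_n$ is unbounded on $K$. This dichotomy identifies the compact sets that contain exceptional parameters, the dimension of the exceptional set, and the approach regions along which the limit has boundary values.

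Two lines of earlier work are close to ours. First, there are further results for a fixed complex parameter, on fluctuations \cite{IKM}, on $L^p$-convergence \cite{ILL} and on the corresponding phase boundary of Gaussian multiplicative chaos \cite{LRV,Lac}. For branching Brownian motion on the line, Chen and Pain \cite{CP} recently obtained the almost sure behavior of the limit under non-tangential approach to the real critical point. They conjectured that the limit is continuous on $\Lambda\cup\partial\Lambda^{(1,2)}$. This is contained in the case $d=1$ of our test, where the series always converges. The test itself concerns a phenomenon of dimensions $d\ge2$.

Second, for branching Brownian motion in $\R^d$, Stasi\'nski, Berestycki and Mallein \cite{SBM} proved that the derivative martingale converges in almost every direction. They observed that Mallein's result on the maximal displacement \cite{Mal} rules out uniform convergence, at least for $d\ge4$. Graham, Mytnik and Ryzhik \cite{GMR} showed that exceptionally fast particles appear infinitely often in every open sector, and studied their effect on the derivative martingale. Such particles also cause the divergence in our results. What is new here is the exact threshold for arbitrary compact sets of real or complex parameters, together with the proof that these particles are the only obstruction to uniform convergence.

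\section{Main results}\label{sec:main}

\paragraph{Model description.}
Individuals are labeled by finite words of positive integers. The ancestor $\varnothing$ sits at $0\in\R^d$. Every individual has children whose displacements from their parent form an independent copy of a point process with intensity measure $\mu$, where $\mu(\R^d)>1$. We write $S(u)$ for the position of $u$, $|u|$ for its generation, $u|_j$ for its ancestor in generation $j$, and $u\wedge v$ for the last common ancestor of $u$ and $v$. Sums and suprema over $u$ extend over the individuals that are born. Let $\F_n$ be the $\sigma$-field of the first $n$ generations and let $\cS$ be the survival event. If $\Psi$ is a functional of the process, $[\Psi]_u$ denotes the same functional of the displacements in the subtree rooted at $u$.

For $\lambda=\theta+\imag\eta\in\C^d$, with $\theta,\eta\in\R^d$, we set, whenever this makes sense,
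\[
m(\lambda)=\int e^{-\lambda x}\,\mu(\mathrm dx),\qquad
L_\lambda(u)=\frac{e^{-\lambda S(u)}}{m(\lambda)^{|u|}},\qquad
Z_n(\lambda)=\sum_{|u|=n}L_\lambda(u).
\]
Here $\lambda x=\sum_j\lambda_jx_j$. The limit of the martingale $(Z_n(\lambda))_{n\ge0}$ is denoted by $Z(\lambda)$ if it exists. Our standing assumptions are
\begin{gather}
\Theta:=\operatorname{int}\Big\{\theta\in\R^d:\ \E\Big[\Big(\sum_{|u|=1}e^{-\theta S(u)}\Big)^2\Big]<\infty\Big\}\neq\emptyset,\tag{C1}\label{C1}\\
\mu\text{ is not concentrated on an affine hyperplane.}\tag{C2}\label{C2}
\end{gather}
The set $\Theta$ is convex. On $\Theta$, the function $\kappa:=\log m$ is real-analytic with positive definite Hessian.

\paragraph{Point of departure.}
By \cite[Theorem 2]{Big}, almost surely $Z_n$ converges locally uniformly on the open set
\[
\Lambda:=\{\lambda:\ \theta\in\Theta\text{ and }m(p\theta)<|m(\lambda)|^p\text{ for some }p\in(1,2]\}.
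\]
This is Biggins' whole domain if $\Theta=\R^d$. In that case, the minimum of $m(p\theta)/|m(\lambda)|^p$ over $p\in[1,2]$ equals $1$ for $\lambda\in\partial\Lambda$. Following \cite{KM}, the boundary splits into $\partial\Lambda^1$, $\partial\Lambda^{(1,2)}$ and $\partial\Lambda^2$ according to the position of the minimizer. At a fixed point with $\Prob(Z_1(\lambda)=1)<1$, the martingale converges if the point lies in $\partial\Lambda^{(1,2)}$ and does not converge if it lies in $\partial\Lambda^2$, see \cite[Theorem 2.1 and Proposition 2.2]{KM}.

\paragraph{Thin sets.}
Define the critical surface
\[
\Sigma:=\{t\in\Theta:\ \kappa(t)=t\nabla\kappa(t)\}.
\]
It does not contain $0$. The function $\kappa(t)-t\nabla\kappa(t)$ has a negative derivative along every ray from the origin. So for each $\theta$ there is at most one $\alpha=\alpha(\theta)>0$ with $\alpha\theta\in\Sigma$, and $\alpha$ is real-analytic on the open set where it exists. By convexity, $p\mapsto\kappa(p\theta)/p$ decreases for $p<\alpha$ and increases for $p>\alpha$. On the open set
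\[
\cU:=\{\lambda:\ \theta\in\Theta,\ m(\lambda)\ne0,\ \alpha(\theta)\text{ exists and }\alpha(\theta)<2\}
\]
we define the \emph{gap}
\[
\Delta(\lambda):=\log\frac{|m(\lambda)|^{\alpha}}{m(\alpha\theta)},
\qquad\text{and we put}\qquad
\cC:=\{\lambda\in\cU:\ \Delta(\lambda)\ge0\}.
\]
Then $\Lambda\cap\cU=\{\alpha>1,\ \Delta>0\}$, and $\Delta$ vanishes on $\partial\Lambda\cap\cU$. For general $\Theta$ we set $\partial\Lambda^{(1,2)}:=\{\lambda\in\partial\Lambda\cap\cU:\alpha>1\}$. This agrees with the description above if $\Theta=\R^d$, and then $\partial\Lambda^1\cup\partial\Lambda^{(1,2)}\subseteq\cC$.

We call $\theta/|\theta|$ the \emph{direction} of $\lambda$. For a compact set $K\subseteq\cC$, let $N_k(K)$ be the least number of closed balls of radius $2^{-k}$ that cover the set
\[
\big\{\theta/|\theta|:\ \lambda\in K,\ \Delta(\lambda)\le4^{-k}\big\}.
\]
We say that $K$ is \emph{thin} if
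\begin{equation}\label{eq:test}
\sum_{k\ge1}2^{-k}N_k(K)<\infty.
\end{equation}
For the divergence statements we must exclude constant martingales, so we will sometimes assume
\begin{equation}
\Prob(Z_1(\lambda)=1)<1\quad\text{for all }\lambda\in K.\tag{C3}\label{C3}
\end{equation}

\paragraph{Main theorems.}
The first theorem is our principal result.

\begin{theorem}\label{thm:test}
Let $K\subseteq\cC$ be compact.
\begin{itemize}
\item[(a)] If $K$ is thin, then almost surely $Z_n$ converges uniformly on $K$.
\item[(b)] If $K$ is not thin and \eqref{C3} holds, then $\sup_n\sup_{\lambda\in K}|Z_n(\lambda)|=\infty$ almost surely on $\cS$.
\item[(c)] In the situation of (b), suppose also that $\alpha>1$ on $K$. Then, for every countable dense set $K'\subseteq K$, we have $\sup_{\lambda\in K'}|Z(\lambda)|=\infty$ almost surely on $\cS$.
\end{itemize}
\end{theorem}

A single point is thin, so the limits in (c) exist. If $\Theta=\R^d$, every compact subset of $\overline\Lambda\setminus\partial\Lambda^2$ is the union of a compact subset of $\Lambda$ and a compact subset of $\cC$. Together with the results quoted above, Theorem~\ref{thm:test} then decides uniform convergence on every compact subset of $\overline\Lambda$ satisfying \eqref{C3}.

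The second theorem says on which compact sets one null set serves for all parameters.

\begin{theorem}\label{thm:polar}
Let $K\subseteq\cC$ be compact. If $K$ is a countable union of thin compact sets, then almost surely $Z_n(\lambda)$ converges for all $\lambda\in K$. If it is not, and \eqref{C3} holds, then almost surely on $\cS$ there are uncountably many $\lambda\in K$ with $\sup_n|Z_n(\lambda)|=\infty$.
\end{theorem}

For the boundary as a whole, the answer depends on the dimension.

\begin{theorem}\label{thm:dim}
\begin{itemize}
\item[(a)] If $d=1$, then almost surely $Z_n$ converges locally uniformly on $\Lambda\cup\cC$, and $Z$ is continuous there.
\item[(b)] Let $d\ge2$, let $\lambda_0\in\partial\Lambda^{(1,2)}$ satisfy $\Prob(Z_1(\lambda_0)=1)<1$, and let $O\subseteq\cU$ be a neighborhood of $\lambda_0$. Almost surely on $\cS$, the function $Z$ is unbounded on $O\cap\Lambda$, and
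\[
\dim_{\mathrm H}\{\lambda\in O\cap\partial\Lambda:\ Z_n(\lambda)\text{ does not converge}\}=2d-2.
\]
\end{itemize}
\end{theorem}

Section~\ref{sec:examples} gives examples and explains the form of the test. The theorems are proved in Section~\ref{sec:proofs} and carried over to the derivative martingale in Section~\ref{sec:derivative}. The appendix collects random walk estimates and a maximal inequality.

\section{Discussion and examples}\label{sec:examples}

\paragraph{Examples.}
Suppose that each individual has two children with independent standard Gaussian displacements in $\R^d$. Then $\Theta=\R^d$, and $\Sigma$ is the sphere of radius $\vartheta=\sqrt{2\log2}$. Further,
\begin{gather*}
\alpha=\frac{\vartheta}{|\theta|},\qquad
\Delta(\lambda)=\frac\alpha2\big((\vartheta-|\theta|)^2-|\eta|^2\big),\\
\partial\Lambda^{(1,2)}=\big\{\lambda:\ |\theta|+|\eta|=\vartheta,\ \vartheta/2<|\theta|<\vartheta\big\}.
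\end{gather*}
Near a point of $\partial\Lambda^{(1,2)}$, the gap of $\lambda\in\Lambda$ is comparable to its distance from $\partial\Lambda$. Both examples refer to this model.

\begin{example}[Sets in the boundary]
Let $d=2$ and $a>0$. Choose $\lambda_j=\theta_j+\imag\eta\in\partial\Lambda^{(1,2)}$, $j\ge2$, with a common imaginary part and with $\theta_j$ at polar angle $(\log j)^{-a}$. The closure $K$ of this convergent sequence has $N_k(K)\asymp2^kk^{-a}$. Almost surely, the martingale converges at every point of $K$. For $a>1$ the convergence is uniform. For $a\le1$ it is not, and $\sup_j|Z(\lambda_j)|=\infty$.

In any dimension, Theorem~\ref{thm:polar} shows that a compact set $K\subseteq\partial\Lambda^{(1,2)}$ almost surely contains no point of divergence if its set of directions has packing dimension less than $1$. It almost surely contains such points if this dimension exceeds $1$.
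\end{example}

\begin{example}[Tangential approach]
Let $d\ge2$, $\lambda_0\in\partial\Lambda^{(1,2)}$ and $\gamma\ge2$. For small $r>0$, consider
\[
K=\{\lambda\in\overline\Lambda:\ |\lambda-\lambda_0|\le r,\ |\lambda-\lambda_0|^\gamma\le\operatorname{dist}(\lambda,\partial\Lambda)\}.
\]
The directions of the points of $K$ with gap at most $4^{-k}$ fill a cap of radius of order $4^{-k/\gamma}$. Thus $N_k(K)\asymp2^{k(1-2/\gamma)(d-1)}$. Consequently, almost surely $Z(\lambda)\to Z(\lambda_0)$ as $\lambda\to\lambda_0$ within $K$ if
\[
(d-2)\gamma<2(d-1).
\]
Otherwise, including the case of equality, $Z$ is almost surely unbounded on $K$.
\end{example}

\paragraph{Discussion of the test and of the assumptions.}
The heuristic behind \eqref{eq:test} is as follows. For a fixed boundary parameter, a weight $|L_\lambda(u)|$ of order one occurs in a generation of order $4^k$ with probability of order $2^{-k}$. In such a generation, directions much further apart than $2^{-k}$ behave almost independently, as in \cite{Mal}, and a gap much larger than $4^{-k}$ suppresses the weight. So the series counts the expected number of large weights on $K$.

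The harder half of Theorem~\ref{thm:test} is (a). Biggins' argument uses Cauchy's formula and needs room around $K$. A chaining argument over generations loses powers of $k$, because the phases of the weights oscillate in $\lambda$ with frequency $4^k$, and the test cannot afford this loss. We sort the individuals by the size of their weights instead. For each parameter, the late individuals with weights of a given size turn out to lie in a single small subtree. Factoring out the phase of its root removes the high frequencies.

Condition \eqref{C1} is more restrictive than the moment assumption that suffices in \cite{KM} for a single parameter, and we have not tried to optimize it. It holds with $\Theta=\R^d$ for branching Brownian motion observed at integer times, provided the offspring law has finite variance.

\section{Proofs of the main results}\label{sec:proofs}

We abbreviate $\br r:=(1+r)^{-1/2}$ for $r\ge0$. Constants $c,C\in(0,\infty)$ may change from line to line. They may depend on the reproduction law and on the compact parameter set under consideration.

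\paragraph{Many-to-one formula and moment estimates.}
For $t\in\Sigma$ let $V_t(u):=tS(u)+|u|\kappa(t)$. For $\lambda\in\cU$ and $t=\alpha\theta$,
\begin{equation}\label{eq:modulus}
|L_\lambda(u)|^\alpha=\exp(-V_t(u)-|u|\Delta(\lambda)).
\end{equation}
Under $\bP_t$, let $(S_n)$ be a random walk started at $0$ with step law $e^{-tx-\kappa(t)}\mu(\mathrm dx)$, and put $V_n:=tS_n+n\kappa(t)$. Both $(V_n)$ and $(S_n+n\nabla\kappa(t))$ are centered. The many-to-one formula states that, for measurable $f\ge0$,
\begin{equation}\label{eq:mto}
\E\Big[\sum_{|u|=n}f(S(u|_0),\dots,S(u|_n))\Big]=\bE_t\big[e^{V_n}f(S_0,\dots,S_n)\big].
\end{equation}
Let $\tau_y:=\inf\{n:V_n<-y\}$. Given a barrier $B\ge1$ and a level $x\ge1$, define
\[
\cB_t(x):=\{u:\ V_t(u|_j)\ge-B\text{ for all }j\le|u|,\ V_t(u)<x\}.
\]

\begin{lemma}\label{lem:moments}
Fix $B$ and a compact subset of $\Sigma$. The following bounds hold for all $t,t'$ in this subset, $x\ge1$ and $I,J,J'\ge0$, with $C$ depending on $B$.
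\begin{itemize}
\item[(a)] $\E\,\#\{u\in\cB_t(x):|u|\ge I\}\le Cx^2e^x\br I$.
\item[(b)] The expected number of pairs $(u,u')\in\cB_t(x)\times\cB_{t'}(x)$ with
\[
|u\wedge u'|\ge I,\qquad |u|-|u\wedge u'|\ge J,\qquad |u'|-|u\wedge u'|\ge J'
\]
is at most $Cx^4e^{2x}\br I\br J\br{J'}$.
\item[(c)] Let $\ell\ge x$ be an integer, and let $\delta(u)$ be the total length of the last $\min(3\ell,|u|)$ steps on the ancestral line of $u$. Then
\[
\E\,\#\{u\in\cB_t(x):\ |u|\ge I,\ \delta(u)>\ell^4\}\le Ce^x\ell^{-1}\br I.
\]
\end{itemize}
\end{lemma}

\begin{proof}
Put $\varphi(y):=(1+B+y)e^{-y}\mathbf 1_{\{y\ge-B\}}$. Consider an individual $v$ with $V_t(v)=y$. By \eqref{eq:mto} and Lemma~\ref{lem:rw}(ii), the conditional expected number of its descendants in $\cB_t(x)$ that are born at least $J$ generations later is at most
\begin{equation}\label{eq:desc}
Cx^2e^x\br J\varphi(y).
\end{equation}
The choice $v=\varnothing$ gives (a).

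For (b), fix $w=u\wedge u'$ and condition on $\F_{|w|+1}$. Each of $u,u'$ either equals $w$ or lies in the subtree of a child of $w$, and they do not lie in the subtree of the same child. These subtrees are independent. We apply \eqref{eq:desc} to the children and use $\varphi(y+z)\le\varphi(y)(1+|z|)e^{-z}$ for $y\ge-B$. The case $u=w$ requires $J=0$ and is covered by the bound $e^x\varphi(y)\ge1$ for $-B\le y<x$. So the conditional expected number of pairs is at most
\[
Cx^4e^{2x}\br J\br{J'}\,\varphi(V_t(w))\,\varphi(V_{t'}(w))\,[\Xi_t\Xi_{t'}]_w,
\qquad \Xi_t:=1+\sum_{|v|=1}(1+|V_t(v)|)e^{-V_t(v)}.
\]
It vanishes unless the ancestral line of $w$ respects both barriers. Since $\Theta$ is open, $\E[\Xi_t^2]$ is bounded on compact subsets of $\Sigma$. After using $2ab\le a^2+b^2$ on the two factors $\varphi$ and summing over $w$ by \eqref{eq:mto}, it remains to note that Lemma~\ref{lem:rw}(ii) gives
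\[
\sum_{n\ge I}\bE_t\big[(1+B+V_n)^2e^{-V_n};\ \tau_B>n\big]\le C\br I.
\]

For (c), let $\delta_n$ be the analog of $\delta(u)$ for the random walk. By \eqref{eq:mto}, the expectation is at most
\[
e^x\sum_{n\ge I}\bP_t(\tau_B>n,\ V_n<x,\ \delta_n>\ell^4).
\]
The terms with $n<6\ell$ sum to at most $C\ell^{-2}$ by Markov's inequality. They occur only if $I<6\ell$, and then $\ell^{-2}\le C\ell^{-1}\br I$. If $n\ge6\ell$, the event implies $\tau_B>n-3\ell$ and $V_{n-3\ell}\le C\delta_n$. Here $n-3\ell\ge I/2$, and $\delta_n$ is independent of the first $n-3\ell$ steps and has the law of $\delta_{3\ell}$. By Lemma~\ref{lem:rw}(ii), these terms sum to at most
\[
C\br I\,\bE_t[\delta_{3\ell}^2;\ \delta_{3\ell}>\ell^4]\le C\br I\,\ell^{-4}\,\bE_t[\delta_{3\ell}^3]\le C\ell^{-1}\br I.\qedhere
\]
\end{proof}

\paragraph{Proof of Theorem \ref{thm:test}(a).}
With Section~\ref{sec:derivative} in mind, we let the normalization vary freely. Let $\zeta=(\lambda,\psi)\in\C^d\times\C$ with $\theta\in\Theta$ and $\alpha(\theta)<2$. Put $\Delta(\zeta):=\alpha\Real\psi-\kappa(\alpha\theta)$ and
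\begin{gather*}
L_\zeta(u):=e^{-\lambda S(u)-|u|\psi},\qquad
\xi(\zeta):=e^{-\psi}\Big(\sum_{|v|=1}e^{-\lambda S(v)}-m(\lambda)\Big),\\
M_n(\zeta):=\sum_{|u|<n}L_\zeta(u)[\xi(\zeta)]_u.
\end{gather*}
Identity \eqref{eq:modulus} and the definition of thin sets carry over. If $e^\psi=m(\lambda)$, then $\Delta(\zeta)=\Delta(\lambda)$ and $M_n(\zeta)=Z_n(\lambda)-1$. Using local branches of $\log m$, we see that Theorem~\ref{thm:test}(a) follows from the next proposition.

\begin{proposition}\label{prop:series}
Let $K$ be a thin compact set of parameters $\zeta$ as above with $\Delta\ge0$ on $K$. Then almost surely $M_n$ converges uniformly on $K$.
\end{proposition}

\begin{proof}
\emph{Step 1: Discretization of the directions.}
Compact subsets of thin sets are thin. So we may assume that $K$ lies in an arbitrarily small closed ball $O$, on which $\alpha\le\alpha_1<2$. On a slightly larger ball, convexity bounds $e^{-\theta x}$ by $\sum_ie^{-\theta^{(i)}x}$ for finitely many $\theta^{(i)}\in\Theta$. Hence the sum defining $M_n$ almost surely converges absolutely and uniformly on $O$. By Cauchy's estimates,
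\[
\xi^*:=\sup_O|\xi|+\sup_O|\nabla\xi|\in L^2.
\]

Fix $\varepsilon\in(0,1)$ with $\beta:=(1-\varepsilon)/\alpha_1>1/2$. After an orthogonal change of coordinates, $\theta$ is a positive multiple of $(1,s(\zeta))$, where $s(\zeta)\in\R^{d-1}$ vanishes at the center of $O$. For $s$ near $0$, let $t(s)=\rho(s)(1,s)$ be the point of $\Sigma$ on the ray through $(1,s)$. Choose $k_0$ so that $\rho$ is smooth on $[-2^{-k_0},2^{-k_0}]^{d-1}$ and satisfies $1-\varepsilon\le\rho(s)/\rho(s')\le2$ there. Take $O$ so small that $s(\zeta)$ lies in the interior of this cube for all $\zeta\in O$.

For a half-open dyadic subcube $Q$, put
\[
T(Q):=\{t(s):\ s\text{ is a vertex of }Q\},\qquad V_Q(u):=\min_{t\in T(Q)}V_t(u).
\]
If $d=1$, there is one cube at each scale, consisting of a single point. The function $V_{t(s)}(u)/\rho(s)$ is an affine function of $s$ plus $|u|$ times a fixed smooth function of $s$. Let $Q$ have side $2^{-k}$. Writing $s\in\overline Q$ as a convex combination of the vertices and using Taylor's formula, we obtain a constant $C_0\ge1$ such that
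\begin{equation}\label{eq:interp}
V_{t(s)}(u)\ge(1-\varepsilon)V_Q(u)^+-2V_Q(u)^--C_0|u|4^{-k}\qquad\text{for all }s\in\overline Q.
\end{equation}

Let $n_{k_0}:=0$, and let $\cQ_{k_0}$ be the family of dyadic cubes of side $2^{-k_0}$ that meet $s(K)$. For $k>k_0$, let $n_k:=4^{k-1}/C_0$, and let $\cQ_k$ be the family of dyadic cubes of side $2^{-k}$ that contain $s(\zeta)$ for some $\zeta\in K$ with $\Delta(\zeta)<C_04^{1-k}$. Each cube of $\cQ_k$ lies in a cube of $\cQ_j$ for $k_0\le j\le k$. For some fixed $j_0$ and all large $k$ we have $\#\cQ_k\le CN_{k-j_0}(K)$. Thus
\begin{equation}\label{eq:sum}
\br{n_k}\le C2^{-k}\qquad\text{and}\qquad\sum_{k\ge k_0}2^{-k}\#\cQ_k<\infty.
\end{equation}

For $\zeta\in K$ and $n\ge0$, let $k(\zeta,n)$ be the smallest $k\ge k_0$ with
\begin{equation}\label{eq:scale}
C_0n4^{-k}\le1+n\Delta(\zeta).
\end{equation}
Let $Q(\zeta,n)$ be the dyadic cube of side $2^{-k(\zeta,n)}$ containing $s(\zeta)$. Directly from the definitions, with $k=k(\zeta,n)$,
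\begin{equation}\label{eq:scaleprop}
Q(\zeta,n)\in\cQ_k,\qquad n\ge n_k,\qquad k\le k(\zeta,n+1),\qquad k(\zeta,2n)\le k+1.
\end{equation}

\emph{Step 2: A common barrier.}
As in \cite{KM} we truncate at a barrier, but now one barrier must serve all of $K$. Let $\Omega_B$ be the event that $V_Q(u)\ge-B$ for all $u$ and all $Q\in\bigcup_k\cQ_k$. We claim that $\Prob(\Omega_B)\to1$ as $B\to\infty$.

Write $B=2y+1$. Call $u$ \emph{low} if $V_Q(u)<-y$ for some $k$ with $n_k\le|u|$ and some $Q\in\cQ_k$. If $v$ is not low, then $V_Q(v)\ge-B$ for every $k$ and every $Q\in\cQ_k$. This is clear if $n_k\le|v|$. Otherwise $n_j\le|v|<n_{j+1}$ for some $j<k$. Then $C_0|v|4^{-j}\le1$, and we apply \eqref{eq:interp} to the cube of $\cQ_j$ that contains $Q$.

So if $\Omega_B$ fails, there is a low individual $u$ without a low proper ancestor. For some $k$, $Q\in\cQ_k$ and $t\in T(Q)$, it is the first individual on its ancestral line with generation at least $n_k$ and $V_t<-y$. Its proper ancestors all satisfy $V_t\ge-B$. By \eqref{eq:mto}, the expected number of such $u$ is at most $e^{-y}\bP_t(\tau_B\ge n_k)$. Lemma~\ref{lem:rw}(i) and \eqref{eq:sum} now give
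\[
\Prob(\Omega_B^{\mathsf c})\le C(1+y)e^{-y},
\]
which proves the claim. From now on $B$ is fixed and constants may depend on it. It suffices to prove uniform convergence on $\Omega_B$.

\emph{Step 3: Decomposition into levels.}
Let $Q\in\cQ_k$ and $x\in\N$. Define $\cA_Q(x)$ to be the set of $u$ such that
\[
|u|\ge n_k,\qquad V_Q(u|_j)\ge-B\ \text{ for all }j\le|u|,\qquad x-1\le V_Q(u)^+<x.
\]
Then $\cA_Q(x)\subseteq\bigcup_{t\in T(Q)}\cB_t(x)$. By Lemma~\ref{lem:moments}(a) and \eqref{eq:sum},
\begin{equation}\label{eq:count}
\sum_{k}\sum_{Q\in\cQ_k}\E\,\#\cA_Q(x)\le Cx^2e^x.
\end{equation}
Say that $u$ is \emph{active for $\zeta$ at level $x$} if $u\in\cA_{Q(\zeta,|u|)}(x)$. For such $u$, relations \eqref{eq:modulus}, \eqref{eq:interp} and \eqref{eq:scale} yield
\begin{equation}\label{eq:amp}
|L_\zeta(u)|\le b:=C_1e^{-\beta x}
\end{equation}
with a fixed constant $C_1$.

Let $M_n^x(\zeta)$ be the part of the sum $M_n(\zeta)$ that comes from the individuals active for $\zeta$ at level $x$. On $\Omega_B$ every individual is active for $\zeta$ at exactly one level, so $M_n=\sum_xM_n^x$. By \eqref{eq:count}, only finitely many individuals are active at a given level, for all $\zeta$ together. Hence the function $M_n^x$ does not depend on $n$ once $n$ is large. It therefore suffices to show that, almost surely,
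\begin{equation}\label{eq:goal}
\sum_{x\ge x_0}\ \sup_{n}\sup_{\zeta\in K}|M_n^x(\zeta)|\to0\qquad\text{as }x_0\to\infty.
\end{equation}

\emph{Step 4: The active individuals cluster.}
Fix a level $x$ and put $\ell:=\lceil e^{6x}\rceil$. Let $E_x$ be the event that $\delta(u)>\ell^4$ for some $u$ in one of the sets $\cA_Q(x)$. By Lemma~\ref{lem:moments}(c) and \eqref{eq:sum}, $\Prob(E_x)\le Ce^{-5x}$.

Let $E_x'$ be the event that there are $\zeta\in K$ and individuals $u,u'$, both active for $\zeta$ at level $x$, with
\[
\ell\le|u|\le|u'|\qquad\text{and}\qquad|u'|-|u\wedge u'|\ge\ell.
\]
For such a pair, put $k=k(\zeta,|u|)$ and $k'=k(\zeta,|u'|)$, so that $k\le k'$. The cube $Q(\zeta,|u|)$ is determined by $k$ and by the cube $Q(\zeta,|u'|)\in\cQ_{k'}$. We have $u\in\cB_t(x)$ and $u'\in\cB_{t'}(x)$, where $t$ and $t'$ correspond to vertices of these two cubes. There are two cases.
\begin{itemize}
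\item Suppose $|u\wedge u'|\le|u'|/2$. Then the pair is counted in Lemma~\ref{lem:moments}(b) with $J'=n_{k'}/2$ and with one of $I,J$ equal to $\max(n_k,\ell)/2$.
\item Suppose $|u\wedge u'|>|u'|/2$. Then $|u'|<2|u|$, so $k'\le k+1$ by \eqref{eq:scaleprop}. The pair is counted with $I=n_{k'}/2$ and $J'=\ell$.
\end{itemize}
In both cases the remaining threshold is $0$. Therefore
\[
\Prob(E_x')\le Cx^4e^{2x}\sum_{k'}2^{-k'}\#\cQ_{k'}\Big(\sum_{k\ge k_0}\min(2^{-k},\ell^{-1/2})+\ell^{-1/2}\Big)\le Cx^5e^{-x}.
\]
By the Borel--Cantelli lemma, almost surely neither $E_x$ nor $E_x'$ occurs for large $x$.

For an individual $w$ whose generation is a multiple of $\ell$, define
\[
\cA_{Q,w}:=\{u\in\cA_Q(x):\ u\wedge w=w,\ |u|<|w|+3\ell,\ |S(u)-S(w)|\le\ell^4\}.
\]
For fixed $Q$, each $u$ lies in at most three of these sets. Write
\[
z_\zeta(w,u):=-\lambda(S(u)-S(w))-(|u|-|w|)\psi,
\]
so that $L_\zeta(u)=L_\zeta(w)e^{z_\zeta(w,u)}$. Let $\chi$ be the nearest point projection of $\C$ onto the closed disc of radius $b$ centered at $0$. Define
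\[
Y_x:=\sup_{Q,w}\ \sup_{a\in\R,\,\zeta\in O}\ \sup_n\ \Big|\sum_{u\in\cA_{Q,w},\,|u|<n}\chi\big(e^{a+z_\zeta(w,u)}\big)[\xi(\zeta)]_u\Big|.
\]
We claim that
\begin{equation}\label{eq:reduce}
\sup_n\sup_{\zeta\in K}|M_n^x(\zeta)|\le CxY_x\qquad\text{outside }E_x\cup E_x'.
\end{equation}

Fix $\zeta$ and $n$. Split the generations $0,\dots,n-1$ into maximal intervals on which $k(\zeta,\cdot)$ is constant and which lie either in $[0,\ell)$ or in $[\ell,\infty)$. By \eqref{eq:scaleprop}, there are at most $Cx$ intervals of the first kind. For these we take $w=\varnothing$.

Next, suppose that there are active individuals in generations at least $\ell$, and let $u_0$ be one whose generation $g$ is minimal. As $E_x'$ does not occur, each of them, $u'$ say, satisfies $|u_0\wedge u'|>g-\ell$ and $|u'|<g+\ell\le2g$. By \eqref{eq:scaleprop}, they occupy at most two intervals of the second kind. Let $w$ be the ancestor of $u_0$ in generation $\ell(\lfloor g/\ell\rfloor-1)$. All these individuals descend from $w$ and are born less than $3\ell$ generations after it.

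Now take any interval containing active individuals, with its cube $Q$ and the individual $w$ just chosen. As $E_x$ does not occur, the active individuals with generation in this interval are exactly the elements of $\cA_{Q,w}$ with generation in it. By \eqref{eq:amp}, they satisfy
\[
L_\zeta(u)=\frac{L_\zeta(w)}{|L_\zeta(w)|}\,\chi\big(e^{a+z_\zeta(w,u)}\big),\qquad a=\log|L_\zeta(w)|.
\]
So the interval contributes at most $2Y_x$ to $|M_n^x(\zeta)|$. This proves \eqref{eq:reduce}.

\emph{Step 5: The bound for $Y_x$.}
We use a discretization in the manner of Salem and Zygmund \cite{SZ}. For $u\in\cA_{Q,w}$, the map $\zeta\mapsto z_\zeta(w,u)$ is linear with norm at most $C\ell^4$. The map $z\mapsto\chi(e^z)$ is $b$-Lipschitz. It does not depend on $\Real z$ when $\Real z\ge\log b$, and its modulus is at most $be^{-2x}$ when $\Real z\le\log b-2x$.

Hence we may restrict $a$ to an interval of length $C\ell^4$ and then replace $(a,\zeta)$ by a point of a deterministic net of mesh $e^{-2x}\ell^{-4}$. This changes the summand of $u$ by at most $Cbe^{-2x}[\xi^*]_u$. The net has at most $e^{Cx}$ points, whatever $Q$ and $w$ are. By \eqref{eq:count}, the total error has expectation at most $Cbx^2e^{-x}$.

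Let $Y_{Q,w}$ be the supremum over the net and over $n$, for fixed $Q$ and a fixed label $w$. The event $\{u\in\cA_{Q,w}\}$ and the coefficients of $u$ are $\F_{|u|}$-measurable. The functions $[\xi]_u$ belonging to one generation are independent, centered and independent of that $\sigma$-field. So if we list the finite set $\cA_{Q,w}$ generation by generation, the summands are martingale differences with values in the space of functions on the net. Lemma~\ref{lem:nem} gives
\[
\E[Y_{Q,w}^2]\le Cxb^2\,\E[(\xi^*)^2]\,\E\,\#\cA_{Q,w}.
\]
Summing over $Q$ and $w$ and using \eqref{eq:count}, we arrive at
\[
\E[Y_x]\le\Big(\sum_{Q,w}\E[Y_{Q,w}^2]\Big)^{1/2}+Cbx^2e^{-x}\le Cx^{3/2}e^{-(\beta-1/2)x}.
\]
Since $\beta>1/2$, we have $\sum_xxY_x<\infty$ almost surely. Together with Step 4, this proves \eqref{eq:goal}.
\end{proof}

\paragraph{Proof of Theorem \ref{thm:test}(b) and (c).}
We first show that the weights are unbounded. For a single direction, second moment arguments over a block of generations go back to the study of the lower envelope of the minimum, see \cite{AS}.

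\begin{lemma}\label{lem:spikes}
If the compact set $K\subseteq\cC$ is not thin, then $\sup_u\sup_{\lambda\in K}|L_\lambda(u)|=\infty$ almost surely on $\cS$.
\end{lemma}

\begin{proof}
For each $k$, choose parameters $\lambda\in K$ with $\Delta(\lambda)\le4^{-k}$ whose directions form a maximal $2^{-k}$-separated set. Let $T_k\subseteq\Sigma$ be the set of the corresponding points $\alpha\theta$. It is $c2^{-k}$-separated, and $\#T_k\ge N_k(K)$. Given constants $A,B,R\ge1$ and $t\in T_k$, let $\cP_{k,t}$ be the set of $u$ with $4^k<|u|\le A4^k$ such that
\[
\min_{j<|u|}V_t(u|_j)\ge0,\qquad -B\le V_t(u)<0,\qquad \max_{j\le|u|}|S(u|_j)+j\nabla\kappa(t)|\le R2^k.
\]

By Lemma~\ref{lem:rw}(i),
\[
\bP_t(\tau_0>4^k)\ge c2^{-k}\qquad\text{and}\qquad\bP_t(\tau_0>A4^k)\le CA^{-1/2}2^{-k}.
\]
The Markov property at time $4^k$ and Lemma~\ref{lem:rw}(iii) give
\[
\bP_t(\tau_0>4^k,\ V_{\tau_0}<-B)\le CB^{-1}2^{-k}.
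\]
Doob's inequality gives
\[
\bP_t\Big(\max_{j\le\tau_0\wedge A4^k}|S_j+j\nabla\kappa(t)|>R2^k\Big)\le\frac{C\,\bE_t[\tau_0\wedge A4^k]}{R^24^k}\le CA^{1/2}R^{-2}2^{-k}.
\]
We fix first $A$ and then $B$ and $R$ large, and from now on let constants depend on them. By \eqref{eq:mto}, $\E\,\#\cP_{k,t}\ge c2^{-k}$.

Given $k_1$, choose $k_2$ with $\sigma:=\sum_{k=k_1}^{k_2}2^{-k}\#T_k\ge1$. This is possible because $K$ is not thin. Let
\[
X:=\sum_{k=k_1}^{k_2}\sum_{t\in T_k}\#\cP_{k,t},
\]
so that $\E[X]\ge c\sigma$. To bound $\E[X^2]$, consider $u\in\cP_{k,t}\subseteq\cB_t(1)$ and $u'\in\cP_{k',t'}\subseteq\cB_{t'}(1)$ with $k\le k'$.
\begin{itemize}
\item Suppose $|u\wedge u'|\le4^{k'}/2$. Then Lemma~\ref{lem:moments}(b) applies with $J'=4^{k'}/2$ and with one of $I,J$ equal to $4^k/2$. These pairs contribute at most $C\sigma^2$ in total.
\item Suppose $|u\wedge u'|>4^{k'}/2$. Then $4^{k'}\le2A4^k$. The two displacement constraints at $u\wedge u'$ give $|\nabla\kappa(t)-\nabla\kappa(t')|\le4R2^{-k'}$. Since $\kappa$ is strongly convex on compact convex subsets of $\Theta$, we get $|t-t'|\le C2^{-k'}$. So for each $(k',t')$ only a bounded number of $(k,t)$ can occur. Lemma~\ref{lem:moments}(b) with $I=4^{k'}/2$ bounds the total contribution by $C\sigma$.
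\end{itemize}
Thus $\Prob(X>0)\ge\E[X]^2/\E[X^2]\ge c$, with $c$ independent of $k_1$. Hence, with positive probability, $\bigcup_{t\in T_k}\cP_{k,t}\ne\emptyset$ for infinitely many $k$. Call this event $G$. If $u\in\cP_{k,t}$ and $\lambda$ is the parameter belonging to $t$, then $|L_\lambda(u)|^\alpha\ge e^{-A}$ by \eqref{eq:modulus}.

There is $c_0>0$ with $\bP_t(V_1\le-c_0)\ge c_0$ for all $t$ under consideration. By \eqref{eq:mto} and the Cauchy--Schwarz inequality, the ancestor has a child $v$ with $V_t(v)\le-c_0$ with probability at least $c_0^2/\E[Z_1(t)^2]\ge c_1>0$. Let $u\in\cP_{k,t}$ with $4^{-k}\le c_0/2$, and let $j\in\N$. Given $\F_{|u|}$, with probability at least $c_1^j$ some descendant $v$ of $u$ satisfies $|L_\lambda(v)|^\alpha\ge e^{-A+jc_0/2}$. By L\'evy's zero-one law, a weight of this size exists almost surely on $G$, for every $j$. So the event $H:=\{\sup_u\sup_{\lambda\in K}|L_\lambda(u)|=\infty\}$ has positive probability.

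Finally, $H$ occurs as soon as it occurs in the subtree of some individual $u$, because $\inf_K|L_\lambda(u)|>0$. Hence $\Prob(H\mid\F_n)\ge\Prob(H)$ on $\cS$ for all $n$. A second application of L\'evy's law completes the proof.
\end{proof}

Now assume that $K$ is not thin and that \eqref{C3} holds. Let $K'\subseteq K$ be countable and dense, and let $r>0$. The weights in any finite number of generations are almost surely bounded on $K$. So Lemma~\ref{lem:spikes} shows that, almost surely on $\cS$, the $\F_n$-measurable event
\[
H_n:=\{|L_\lambda(u)|>r\text{ for some }|u|=n\text{ and }\lambda\in K'\}
\]
occurs for infinitely many $n$.

Let $Z_1'$ be an independent copy of $Z_1$. The function $\lambda\mapsto\E|Z_1(\lambda)-Z_1'(\lambda)|$ is continuous and positive on $K$, and $Z_1(\lambda)$ is bounded in $L^2$. H\"older's inequality gives $\varepsilon>0$ with $\Prob(|Z_1(\lambda)-Z_1'(\lambda)|>2\varepsilon)\ge2\varepsilon$ on $K$. Therefore
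\begin{equation}\label{eq:anti}
\Prob(|Z_1(\lambda)-z|>\varepsilon)\ge\varepsilon\qquad\text{for all }\lambda\in K,\ z\in\C.
\end{equation}
On $H_n$, select a pair $(u,\lambda)$ with $|L_\lambda(u)|>r$ in an $\F_n$-measurable way. Given $\F_n$, the variable $Z_{n+1}(\lambda)$ is the sum of $L_\lambda(u)[Z_1(\lambda)]_u$ and an independent term. Thus
\[
\Prob\Big(\sup_j\sup_K|Z_j|>\varepsilon r\ \Big|\ \F_n\Big)\ge\varepsilon\qquad\text{on }H_n.
\]
By L\'evy's law, $\sup_j\sup_K|Z_j|>\varepsilon r$ almost surely on $\cS$. As $r$ is arbitrary, (b) follows.

For (c), let $\lambda\in K$, $t=\alpha\theta$ and $y\ge0$. By \eqref{eq:mto}, the probability that $V_t(u)<-y$ for some $u$ is at most $e^{-y}$. In the sum
\[
Z_n(\lambda)-1=\sum_{|u|<n}L_\lambda(u)\big([Z_1(\lambda)]_u-1\big),
\]
keep only those $u$ whose ancestral line satisfies $V_t\ge-y$. By \eqref{eq:modulus} and Lemma~\ref{lem:rw}(ii), the resulting martingale has second moment at most
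\[
C\sum_{n\ge0}\bE_t\big[e^{-(2/\alpha-1)V_n};\ \tau_y>n\big]\le Ce^{(2/\alpha-1)y}.
\]
For $r\ge1$, Doob's inequality with $y=\alpha\log r$ yields $\Prob(\sup_n|Z_n(\lambda)-1|>r)\le Cr^{-\alpha}$, uniformly on $K$.

Since $\min_K\alpha>1$, the martingales converge in $L^1$, and their limits are bounded in $L^p$ for some $p>1$. For an independent copy $Z'$ of $Z$, we get $\E|Z(\lambda)-Z'(\lambda)|\ge\E|Z_1(\lambda)-Z_1'(\lambda)|$. Hence \eqref{eq:anti} holds for $Z$ in place of $Z_1$, with a smaller $\varepsilon$. We now repeat the proof of (b), using $Z(\lambda)=\sum_{|u|=n}L_\lambda(u)[Z(\lambda)]_u$ for $\lambda\in K'$. This gives (c). \qed

\paragraph{Proofs of Theorems \ref{thm:polar} and \ref{thm:dim}.}
We combine Theorem~\ref{thm:test} with category and codimension arguments that are familiar from the theory of limsup random fractals \cite{KPX}.

\begin{proof}[Proof of Theorem \ref{thm:polar}]
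The first assertion follows from Theorem~\ref{thm:test}(a). For the second, consider the open balls $O$ with rational center and radius. Remove from $K$ all those for which $K\cap O$ can be covered by countably many thin compact subsets of $K$. The remaining set $K^*$ is compact, and it is not empty by assumption.

If a rational ball $O$ meets $K^*$, then the closure of $K^*\cap O$ is not thin, since otherwise $O$ would have been removed. In particular, $K^*$ has no isolated points. By Theorem~\ref{thm:test}(b) and the continuity of $Z_n$, almost surely on $\cS$ each of the relatively open sets
\[
\{\lambda\in K^*:\ \sup_n|Z_n(\lambda)|>j\},\qquad j\in\N,
\]
is dense in $K^*$. By Baire's theorem, their intersection is uncountable.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dim}]
If $d=1$, then $N_k(K)\le2$ for every $K$. So (a) follows from Theorem~\ref{thm:test}(a) and Biggins' theorem.

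For (b), note first that $\Delta(\theta+\imag\,\cdot)$ cannot be constant on an open set. Otherwise the real-analytic function $|m(\theta+\imag\,\cdot)|^2$ would be constant on $\R^d$, and $\mu$ would be concentrated at a point.

\emph{Lower bound.}
Let $O_1$ and $O_2$ be open balls in $\R^d$ centered at $\theta_0$ and $\eta_0$, and put $O':=O_1+\imag O_2$. Take them so small that $\overline{O'}\subseteq O$ and that $\alpha>1$ and \eqref{C3} hold on $\overline{O'}$. On this set, $\Lambda$ coincides with $\{\Delta>0\}$.

For every $t\in\Sigma$, convexity gives $\kappa(\alpha\theta)\ge\alpha\theta\nabla\kappa(t)$, with equality for $t=\alpha\theta$. Hence
\[
\Delta(\lambda)/\alpha=\log|m(\lambda)|-\max_{t\in\Sigma}\theta\nabla\kappa(t)
\]
is superharmonic on $O'$. It vanishes at $\lambda_0$ and is positive somewhere in $O'$. By the minimum principle, it is also negative somewhere in $O'$.

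It follows that $\Delta(\theta_*+\imag\eta_+)>0>\Delta(\theta_*+\imag\eta_-)$ for some $\theta_*\in O_1$ and $\eta_\pm\in O_2$. If not, the connected set $O_1$ would be the union of the two non-empty, relatively closed sets
\[
\{\theta:\ \Delta(\theta+\imag\,\cdot)\ge0\text{ on }O_2\}\qquad\text{and}\qquad\{\theta:\ \Delta(\theta+\imag\,\cdot)\le0\text{ on }O_2\},
\]
which are disjoint by our first remark.

By continuity, every sufficiently small translate of the segment from $\theta_*+\imag\eta_+$ to $\theta_*+\imag\eta_-$ meets $\partial\Lambda\cap O'$. Choose a unit vector $e\in\R^d$ orthogonal to $\theta_*$. Let $\pi:\C^d\to\R^{2d-2}$ be a real-linear surjection whose kernel is spanned by $e$ and $\imag(\eta_+-\eta_-)$. Translating the segment along $e$, we see that for all $y$ in a non-empty open set the directions of
\[
K_y:=\pi^{-1}(y)\cap\partial\Lambda\cap\overline{O'\cap\Lambda}
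\]
contain an arc. The directions of a thin subset of $\{\Delta=0\}$ have one-dimensional Hausdorff measure zero. So $K_y$ is not a countable union of thin sets.

In particular, $\overline{O'\cap\Lambda}$ is not thin. By Theorem~\ref{thm:test}(c), $Z$ is unbounded on $O'\cap\Lambda$ almost surely on $\cS$.

Let $E$ be the set of $\lambda\in\cC$ at which $Z_n(\lambda)$ does not converge. Its indicator is jointly measurable, so that of $\pi(E\cap O\cap\partial\Lambda)$ is measurable for the completed product measure. By Theorem~\ref{thm:polar} and Fubini's theorem, $\pi(E\cap O\cap\partial\Lambda)$ has positive Lebesgue measure almost surely on $\cS$. Thus $\dim_{\mathrm H}(E\cap O\cap\partial\Lambda)\ge2d-2$.

\emph{Upper bound.}
Compact subsets of $\{\Delta>0\}$ are thin, so almost surely $E\subseteq\{\Delta=0\}$. The function $\Delta$ is real-analytic and nowhere locally constant. So at each of its zeros some partial derivative, possibly of order zero, vanishes and has a non-zero gradient. Hence $\{\Delta=0\}$ is covered by countably many compact pieces $F\subseteq\cU$ of smooth hypersurfaces, each inside a unit cube of $\R^{2d}$.

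Fix such an $F$ and $\gamma\in(2d-2,2d)$. Let $\Gamma$ be the limit set of dyadic fractal percolation in the unit cube with retention probability $2^{-\gamma}$, independent of the branching random walk. The expected number of retained cubes of side $2^{-k}$ that meet $F$ is at most $C2^{k(2d-1-\gamma)}$. As $2d-1-\gamma<1$, the compact set $\Gamma\cap F\cap\{\Delta=0\}$ is almost surely thin. By Theorem~\ref{thm:test}(a), almost surely $\Gamma\cap F\cap E=\emptyset$.

By Hawkes' theorem (\cite{Haw}, see \cite[Theorem 9.5]{MP}), $\Gamma$ meets any fixed closed subset of the cube of Hausdorff dimension greater than $\gamma$ with positive probability. Every Borel set of dimension greater than $\gamma$ contains a compact set of dimension greater than $\gamma$. Hence $\dim_{\mathrm H}(E\cap F)\le\gamma$ almost surely. Letting $\gamma\downarrow2d-2$ completes the proof.
\end{proof}

\section{Results for the derivative martingale}\label{sec:derivative}

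The critical surface $\Sigma$ is a subset of $\cC$ on which $\alpha=1$ and $\Delta=0$. For $K\subseteq\Sigma$, the number $N_k(K)$ is simply a covering number of the directions of $K$. On $\Sigma$, the object that describes the extremes of the branching random walk is the derivative martingale
\[
D_n(t):=\sum_{|u|=n}V_t(u)e^{-V_t(u)}.
\]
For branching Brownian motion, the set of directions in which it diverges has measure zero \cite{SBM}. The test identifies the compact sets that this exceptional set avoids.

\begin{theorem}\label{thm:der}
Theorem~\ref{thm:test}(a), Theorem~\ref{thm:test}(b) and Theorem~\ref{thm:polar} hold for compact sets $K\subseteq\Sigma$ with $D_n$ in place of $Z_n$, and \eqref{C3} is automatic there. If $d\ge2$ and $\Sigma\ne\emptyset$, then almost surely on $\cS$ the set of $t\in\Sigma$ at which $D_n(t)$ does not converge is uncountable, dense in $\Sigma$ and of Hausdorff dimension $d-2$.
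\end{theorem}

\begin{proof}
Let $K$ be thin, and let $r>0$ be small. Consider the parameters $\zeta=(pt,p\kappa(t))$ with $t\in K$, $p\in\C$ and $|p-1|\le r$. They satisfy $\alpha=1/\Real p<2$ and $\Delta(\zeta)=0$, and they have the same directions as $K$. By Proposition~\ref{prop:series}, almost surely
\[
M_n(pt,p\kappa(t))=\sum_{|u|<n}e^{-pV_t(u)}\Big[\sum_{|v|=1}e^{-pV_t(v)}-e^{\kappa(pt)-p\kappa(t)}\Big]_u
\]
converges uniformly in $(t,p)$. This function is holomorphic in $p$. The derivative of $\kappa(pt)-p\kappa(t)$ vanishes at $p=1$, so the derivative of the right-hand side at $p=1$ equals
\[
-\sum_{|u|<n}e^{-V_t(u)}\big(V_t(u)([Z_1(t)]_u-1)+[D_1(t)]_u\big)=-D_n(t).
\]
Cauchy's formula shows that $D_n$ converges uniformly on $K$.

If $Z_1(t)=1$ almost surely, then $V_1\ge0$ almost surely under $\bP_t$. This is impossible for a centered variable with positive variance, so \eqref{C3} holds.

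Now let $K$ not be thin. By Lemma~\ref{lem:spikes}, $\inf_u\inf_{t\in K}V_t(u)=-\infty$ almost surely on $\cS$. Given $\F_n$, an individual $u$ of generation $n$ with $V_t(u)=-y<0$ contributes the term
\[
-ye^y\big([Z_1(t)]_u-y^{-1}[D_1(t)]_u\big)
\]
to $D_{n+1}(t)$, independently of the other individuals. Since $\sup_K\E|D_1(t)|<\infty$, the expression in parentheses satisfies \eqref{eq:anti} with $\varepsilon/2$ in place of $\varepsilon$ for all large $y$. The proof of Theorem~\ref{thm:test}(b) therefore applies. The proof of Theorem~\ref{thm:polar} needs no change.

For the last assertion, parametrize $\Sigma$ locally by $s\mapsto t(s)$, $s\in\R^{d-1}$, as in Step 1 of the proof of Proposition~\ref{prop:series}. The image of a segment parallel to the first axis is not a countable union of thin sets. So, almost surely on $\cS$, it contains uncountably many points of divergence. This gives density and, by Fubini's theorem, the lower bound $d-2$. For the upper bound, take fractal percolation in $\R^{d-1}$ with $\gamma\in(d-2,d-1)$. The image of its limit set is almost surely thin, and we conclude as in the proof of Theorem~\ref{thm:dim}.
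\end{proof}

\appendix
\section{Auxiliary results}

The following estimates are classical for a single random walk. We include the proof because we need them uniformly in $t$.

\begin{lemma}\label{lem:rw}
For $t$ in a compact subset of $\Sigma$ and all $x,y,r\ge0$,
\begin{itemize}
\item[(i)] $\bP_t(\tau_y\ge r)\le C(1+y)\br r$ and $\bP_t(\tau_0>r)\ge c\br r$;
\item[(ii)] $\sum_{n\ge r}\bP_t(\tau_y>n,\ V_n+y\le x)\le C(1+x)^2\min\{1,(1+y)\br r\}$;
\item[(iii)] $\bE_t|V_{\tau_y}+y|\le C$.
\end{itemize}
\end{lemma}

\begin{proof}
The steps of $(V_n)$ are centered. Uniformly in $t$, their variance is bounded below and they have a bounded exponential moment. By the Berry--Esseen theorem, $\bP_t(V_j<-x)\ge1/4$ for $j=\lceil C(1+x)^2\rceil$. So after each visit to $[-y,x-y]$, the walk falls below $-y$ within $j$ steps with probability at least $1/4$. The expected number of visits before $\tau_y$ is therefore at most $4j$. This is (ii) for $r=0$. It implies (iii), because
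\[
\bE_t|V_{\tau_y}+y|=\sum_{n\ge0}\bE_t[(V_{n+1}+y)^-;\ \tau_y>n]\le C\sum_{n\ge0}\bE_t[e^{-c(V_n+y)};\ \tau_y>n]\le C.
\]

Optional stopping and (iii) give $\bE_t[V_n+y;\tau_y>n]\le y+C$. Both $V_n^+$ and $\mathbf 1_{\{\tau_y>n\}}$ are increasing functions of the steps. By Harris' inequality, the left-hand side is at least $\bE_t[V_n^+]\,\bP_t(\tau_y>n)\ge c\sqrt n\,\bP_t(\tau_y>n)$. This proves the upper bound in (i). The general case of (ii) follows from the Markov property at time $\lceil r\rceil$.

For the lower bound in (i), optional stopping and the Cauchy--Schwarz inequality give, for $n\ge1$,
\[
c\le\bE_t[V_1^-]^2\le\bE_t[V_n;\ \tau_0>n]^2\le\bE_t[V_{\tau_0\wedge n}^2]\,\bP_t(\tau_0>n).
\]
By the upper bound, $\bE_t[V_{\tau_0\wedge n}^2]\le C\,\bE_t[\tau_0\wedge n]\le C\sqrt n$.
\end{proof}

The second lemma is Nemirovski's inequality for martingales.

\begin{lemma}\label{lem:nem}
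Let $(X_j)$ be martingale differences in $\C^M$, and let $|\cdot|_\infty$ be the maximum norm. Then, with an absolute constant $C$,
\[
\E\Big[\sup_n\Big|\sum_{j\le n}X_j\Big|_\infty^2\Big]\le C\log(2M)\sum_j\E\big[|X_j|_\infty^2\big].
\]
\end{lemma}

\begin{proof}
Identify $\C^M$ with $\R^{2M}$ and let $q=\max(2,\log(2M))$. The $\ell^q$-norm is equivalent to the maximum norm with absolute constants. Its square $h$ satisfies $h(x+y)\le h(x)+y\nabla h(x)+(q-1)h(y)$, see \cite{DGVW}. By induction, $\E[h(\sum_{j\le n}X_j)]\le(q-1)\sum_{j\le n}\E[h(X_j)]$. Doob's inequality finishes the proof.
\end{proof}

\end{document}
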